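\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\cn}{cn}\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}\DeclareMathOperator{\cs}{cs}\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\tr}{tr}
\newcommand{\ha}{\mathrm{h}}\newcommand{\Ha}{\mathrm{H}}
\newcommand{\cM}{\mathcal M}\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The first order solutions of the Ablowitz-Ladik model:
three-parameter doubly periodic waves and their extension to two sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the solutions of the Ablowitz-Ladik equation whose central differences $u_{n+1}-u_{n-1}$ share a common phase at each instant, leaving aside only the spatial periods four and six. They are governed by a conserved quartic polynomial with four arbitrary coefficients. Generically they are elliptic in the site number and hyperelliptic of genus two in time, and the even and odd sites lie on two parallel lines of the complex plane. When the lines coincide, we obtain in closed form a three-parameter doubly periodic solution, in both the dark and the bright regime. It contains the two-parameter solutions of Chow, Conte and Xu, and its continuum limit is the general solution of Akhmediev, Eleonskii and Kulagin. A second doubly periodic family has two distinct lines. All these solutions extend to the discrete Hirota equation.
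\end{abstract}

\noindent\textit{PACS.} 02.30.Ik, 05.45.Yv, 42.65.Wi.

\tableofcontents

\section{Introduction}

Lattice nonlinear Schr\"odinger (NLS) equations describe waveguide arrays, condensates in optical lattices and chains of anharmonic oscillators. Their exact solutions come mostly from the integrable Ablowitz-Ladik (AL) model \cite{AL},
\begin{equation}
i\frac{\partial A_n}{\partial t}+\frac{A_{n+1}+A_{n-1}-2A_n}{h^2}+\eps|A_n|^2(A_{n+1}+A_{n-1})=0,
\label{eqA}
\end{equation}
which is focusing for $\eps=1$ and defocusing for $\eps=-1$. The substitution $A_n(t)=h^{-1}e^{-2it/h^2}u_n(t/h^2)$ turns it into
\begin{equation}
i\dot u_n+D_n(u_{n+1}+u_{n-1})=0,\qquad D_n=1+\eps|u_n|^2 .
\label{AL}
\end{equation}

For the continuous NLS, Akhmediev, Eleonskii and Kulagin \cite{AEK} (see \cite{AA93} for the defocusing case) introduced the \emph{first order} solutions
\begin{equation}
A=\bigl(Q(x,t)+i\delta(t)\bigr)e^{i\varphi(t)},\qquad Q,\delta,\varphi\ \text{real}.
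\label{AEK}
\end{equation}
These form a three-parameter family of doubly periodic waves, which models Fermi-Pasta-Ulam recurrence in optical fibers \cite{Conforti} and supports rogue waves \cite{CPW}. Conte \cite{Conte} wrote the family in one line with the functions of Halphen.

On the lattice, Chow, Conte and Xu \cite{CCX} found a dark and a bright \emph{bi-elliptic} solution, built from one elliptic function of $n$ and another of $t$. Each has two parameters. Ankiewicz, Akhmediev and Lederer \cite{AAL} applied the assumption (\ref{AEK}) to the AL equation, and they also report a family with two independent parameters. The other closed forms known to us are either breathers and rogue waves \cite{AA11,OY,CS,CPr}, or standing and travelling elliptic waves and their Darboux transforms \cite{ChenP,BS}. The most general of these elliptic waves are the recent swinging waves of Barashenkov and Smuts \cite{BS}. Finite gap theory \cite{MEKL,Vek,GHMT} gives quasiperiodic solutions in Riemann theta functions, but it does not single out those in which $n$ and $t$ separate.

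Assumption (\ref{AEK}) says that $e^{-i\varphi(t)}A_x$ is real. We therefore call a solution of (\ref{AL}) \emph{first order} if, for some smooth real $\varphi(t)$,
\begin{equation}
e^{-i\varphi(t)}(u_{n+1}-u_{n-1})\in\mathbb R\quad\text{for all }n .
\label{def}
\end{equation}
This is weaker than the assumption of \cite{AAL}, since it allows the even and odd sites to lie on two different parallel lines. The table lists the families that we obtain. Parameters are counted at fixed $h$, without the two translations and the constant phase.
\begin{center}
\begin{tabular}{llc}
solutions & dependence on $t$ & parameters\\ \hline
Ref.~\cite{CCX} & elliptic & 2\\
one line (Theorem \ref{thBi}) & elliptic & 3\\
two lines, even quartic (Section \ref{secClosed}) & elliptic & 3\\
two lines, general (Theorem \ref{thGen}) & genus two & 4, plus a second phase in $t$
\end{tabular}
\end{center}
A carrier wave number adds one more parameter to each new family. The same construction gives doubly periodic solutions of the discrete Hirota equation, as asked for in the conclusion of \cite{CCX}; the subsequent paper \cite{CC} obtained travelling waves.

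Section \ref{secRed} classifies the first order solutions, and Section \ref{secClosed} gives their closed form. Sections \ref{secDef} and \ref{secFoc} treat the defocusing and focusing regimes in the notation of Jacobi, and Section \ref{secHir} treats the Hirota equation. The closed forms are proved in Appendix A, with the formulae recalled in Appendix B.

\section{Reduction of the first order solutions}
\label{secRed}

Condition (\ref{def}) means that
\begin{equation}
u_n=(Q_n+i\delta_n)e^{i\varphi},\qquad \delta_{n+2}=\delta_n,
\label{ansatz}
\end{equation}
with $Q_n,\delta_n$ real. Put $w=\dot\varphi$, $p_n=\dot\delta_n$ and $\rho_n=1+\eps\delta_n^2$, so that $D_n=\rho_n+\eps Q_n^2$. The imaginary and real parts of (\ref{AL}) are
\begin{gather}
\dot Q_n=f_n-2\eps\delta_{n+1}Q_n^2,\qquad f_n=w\delta_n-2\rho_n\delta_{n+1},
\label{Ric}\\
D_n(Q_{n+1}+Q_{n-1})=p_n+wQ_n .
\label{Map}
\end{gather}
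As in \cite{AEK}, the first is a Riccati equation. The second is an asymmetric McMillan map \cite{McM,QRT}, with invariant curve
\begin{equation}
F(x,y)\equiv\eps x^2y^2+\rho_1x^2+\rho_0y^2-wxy-p_1x-p_0y-K=0 .
\label{F}
\end{equation}
Indeed, if $K(t)$ is defined by $F(Q_0,Q_1)=0$, then (\ref{Map}) is equivalent by induction to
\begin{equation}
\begin{aligned}
F(Q_n,y)&=D_n(y-Q_{n+1})(y-Q_{n-1}),&& n\text{ even},\\
F(x,Q_n)&=D_n(x-Q_{n+1})(x-Q_{n-1}),&& n\text{ odd}.
\end{aligned}
\label{fact}
\end{equation}

\begin{theorem}\label{thRed}
(a) Let $u_n$ be a first order solution with all $D_n\ne0$, which is not periodic in $n$ with period $4$ or $6$. Then
\begin{equation}
\begin{aligned}
\dot p_0&=2\rho_0f_1-wf_0-4\eps K\delta_0,&\qquad \dot w&=-4\eps(\delta_0p_1+\delta_1p_0),\\
\dot p_1&=2\rho_1f_0-wf_1-4\eps K\delta_1,&\qquad \dot K&=-f_0p_1-f_1p_0 .
\end{aligned}
\label{Sys}
\end{equation}
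(b) Conversely, take a real solution of (\ref{Sys}) and a real sequence $Q_n(0)$ which obeys (\ref{fact}) at $t=0$ with all $D_n\neq0$. Let $Q_n$ evolve by (\ref{Ric}). As long as the $Q_n$ are finite, the $D_n$ do not vanish and (\ref{ansatz}) solves (\ref{AL}).
\end{theorem}

\begin{proof}
For arbitrary functions $\delta_0,\delta_1,w,K$, expanding the left side gives the identity
\begin{multline}
F_t+(f_0-2\eps\delta_1x^2)F_x+(f_1-2\eps\delta_0y^2)F_y+4\eps(\delta_1x+\delta_0y)F\\
=-\bigl[\dot w+4\eps(\delta_0p_1+\delta_1p_0)\bigr]xy-\bigl[\dot p_1-2\rho_1f_0+wf_1+4\eps K\delta_1\bigr]x\\
-\bigl[\dot p_0-2\rho_0f_1+wf_0+4\eps K\delta_0\bigr]y-\bigl[\dot K+f_0p_1+f_1p_0\bigr].
\label{key}
\end{multline}

(a) All sites of one parity obey the same Riccati equation, so equalities between them hold either at all times or at none.

Suppose each sublattice takes at most two values. By (\ref{Map}), each pair $(Q_{2n},Q_{2n+1})$ determines the next and the previous one. If at most three pairs occur, the period is $2$, $4$ or $6$. If all four possible pairs lie on the curve, (\ref{fact}) makes each sublattice alternate, and the period is $4$. These cases are excluded, so one sublattice, say the odd one, takes at least three values.

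Each of these values is a root of $F(Q_n,\cdot)$ for some even $n$ with $Q_{n+1}\neq Q_{n-1}$. A quadratic has only two roots, so at least two distinct values of $Q_n$ occur for such $n$. By (\ref{Ric}) and (\ref{fact}), the left side of (\ref{key}) vanishes at the points $(Q_n,Q_{n\pm1})$. The right side has degree at most one in each variable. It therefore vanishes on two distinct lines $x=Q_n$, hence identically. This is (\ref{Sys}).

(b) Write $x=x_1/x_2$, $y=y_1/y_2$, and linearize the two Riccati equations:
\begin{equation}
\dot x_1=f_0x_2,\quad \dot x_2=2\eps\delta_1x_1,\qquad \dot y_1=f_1y_2,\quad \dot y_2=2\eps\delta_0y_1 .
\label{lin}
\end{equation}
Both flows are unimodular. By (\ref{key}) and (\ref{Sys}), they conserve the form $x_2^2y_2^2F$. Hence, for even $n$, $F(Q_n(t),y)$ remains a nonzero multiple of $(y-Q_{n+1}(t))(y-Q_{n-1}(t))$. The coefficient of $y^2$ shows that the multiple is $D_n$. The same argument applies to odd $n$, so (\ref{fact}) and (\ref{Map}) persist.
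\end{proof}

\textit{The conserved quartic}.
Differentiation shows that (\ref{Sys}) has the first integrals
\begin{equation}
W=w+4\eps\delta_0\delta_1,\qquad C=4\eps K-\tfrac12w^2-4\rho_0\rho_1 .
\label{WC}
\end{equation}
To find the others, introduce a parameter $\lambda$ and set
\[
b=\lambda-2\eps\delta_0\delta_1,\qquad a=b-w,\qquad U(\lambda)=b^2-4\rho_0\rho_1,
\]
\[
\cM(\lambda)=\begin{pmatrix}2\eps&0&0&a\\0&2\rho_1&-b&-p_1\\0&-b&2\rho_0&-p_0\\a&-p_1&-p_0&-2K\end{pmatrix},
\qquad \cG=\frac{\partial\cM}{\partial\lambda}=\cG^{-1}.
\]
The vectors $Z=(x_1y_1,x_1y_2,x_2y_1,x_2y_2)^T$ fill the quadric $Z^T\cG Z=0$, and on this quadric $Z^T\cM Z=2x_2^2y_2^2F$.

\begin{proposition}\label{prP}
The monic quartic
\begin{equation}
P(\lambda)=\det\cM(\lambda)=(a^2+4\eps K)\,U-4\eps(\rho_0p_1^2+\rho_1p_0^2+b\,p_0p_1)
\label{P}
\end{equation}
is independent of $t$ along (\ref{Sys}), and the sum of its roots is $2W$. Every real monic quartic with $\eps P(\pm2)\le0$ occurs. If $\rho_0,\rho_1>0$, the roots $\gamma_\pm=2\eps\delta_0\delta_1\pm2\sqrt{\rho_0\rho_1}$ of $U$ satisfy
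\begin{equation}
\frac{\dot\gamma_+}{Y_+}+\frac{\dot\gamma_-}{Y_-}=0,\qquad
\frac{\gamma_+\dot\gamma_+}{Y_+}+\frac{\gamma_-\dot\gamma_-}{Y_-}=1,\qquad
Y_\pm^2=4(4-\gamma_\pm^2)P(\gamma_\pm).
\label{Abel}
\end{equation}
\end{proposition}

\begin{proof}
The flows (\ref{lin}) act on $Z$ by a matrix $S(t)$, with $\det S=1$ and $S^T\cG S=\cG$. The forms $S^T\cM(\lambda,t)S$ and $\cM(\lambda,0)$ agree on the quadric, so they differ by a multiple of $\cG$. This multiple is zero, because $\tr(\cG\cM)=2a+2b=4\lambda-2W$ is constant. Thus
\begin{equation}
S^T\cM(\lambda,t)S=\cM(\lambda,0),
\label{cov}
\end{equation}
and $P$ is conserved. Its coefficient of $\lambda^3$ is $-2W$.

Now let $P$ be given, and take $\delta_0=\delta_1=0$ at $t=0$. Then (\ref{P}) is the Euclidean division of $P$ by $\lambda^2-4$. The quotient gives $w$ and $K$, and the remainder gives $p_0,p_1$ through $P(\pm2)=-4\eps(p_0\pm p_1)^2$.

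Finally, with $c_n=\sqrt{\rho_n}$,
\begin{equation}
\begin{gathered}
P(\gamma_\pm)=-4\eps(c_0p_1\pm c_1p_0)^2,\qquad \gamma_\pm^2-4=4\eps(c_1\delta_0\pm c_0\delta_1)^2,\\
c_0c_1\dot\gamma_\pm=2\eps(c_1\delta_0\pm c_0\delta_1)(c_0p_1\pm c_1p_0).
\end{gathered}
\label{gam}
\end{equation}
Since $\gamma_+-\gamma_-=4c_0c_1$, the quantities $Y_\pm=(\gamma_\pm-\gamma_\mp)\dot\gamma_\pm$ satisfy (\ref{Abel}).
\end{proof}

Equations (\ref{Abel}) are a Jacobi inversion problem of genus two. The remaining functions of time follow from
\[
U(\pm2)=-4\eps(\delta_0\pm\delta_1)^2,\qquad \dot\varphi=W-\gamma_+-\gamma_- .
\]
The quartic is unchanged by translations and by a constant phase, so its four coefficients are essential parameters.

\textit{The real points of the curve}.
Let $\rho_0,\rho_1>0$ and $\gamma_-<\lambda<\gamma_+$, so that $U(\lambda)<0$. Then
\begin{equation}
F=\eps\bigl(xy+\tfrac12\eps a\bigr)^2+G_\lambda(x,y),\qquad
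\mu(\lambda)\equiv\min_{x,y}G_\lambda=-\frac{\eps P(\lambda)}{4U(\lambda)},
\label{square}
\end{equation}
where $G_\lambda=\rho_1x^2+\rho_0y^2-bxy-p_1x-p_0y-K-\eps a^2/4$ is strictly convex. Since $\partial_\lambda G_\lambda=-(xy+\eps a/2)$, we have the following fact, to be used twice:
\begin{equation}
\text{if }\mu'(\lambda)=0,\text{ then }xy=-\eps a/2\text{ and }F=\mu(\lambda)\text{ at the minimum of }G_\lambda .
\label{crit}
\end{equation}

\section{Solutions in closed form}
\label{secClosed}

We use the functions $\ha_j(\xi)=\sqrt{\wp(\xi)-e_j}$ of Halphen (Appendix B). Throughout, $(j,l,m)$ is a cyclic permutation of $(1,2,3)$.

Assume that $P$ has simple roots $\lambda_0,\dots,\lambda_3$. Define the $e_j$, whose sum is zero, and a point $\theta$ by
\begin{equation}
\begin{gathered}
\kappa_j=\lambda_j-\lambda_0,\qquad e_l-e_m=\kappa_j(\kappa_l-\kappa_m),\\
\ha_j^2(\theta)=\kappa_l\kappa_m,\qquad \ha_1\ha_2\ha_3(\theta)=\kappa_1\kappa_2\kappa_3 .
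\end{gathered}
\label{ej}
\end{equation}
By the duplication formula (\ref{dup}), the step $\eta=2\theta$ obeys
\begin{equation}
\ha_j(\eta)=\tfrac12(\kappa_l+\kappa_m-\kappa_j).
\label{eta}
\end{equation}
For $i=0,\dots,3$, the adjugate of $\cM(\lambda_i)$ is symmetric of rank one. Write it as $-2\eps v_iv_i^T$, with $v_i$ continuous in $t$. Where $U(\lambda_i)\neq0$, this vector is
\[
v_i=\frac1{\sqrt U}\bigl(-\tfrac12\eps aU,\ -2\rho_0p_1-bp_0,\ -2\rho_1p_0-bp_1,\ U\bigr)^T\Big|_{\lambda=\lambda_i}.
\]

\begin{theorem}\label{thGen}
If $P$ has simple roots, then for one of the two signs of $v_0$ the solutions of Theorem \ref{thRed} are
\begin{equation}
(Q_{2n},Q_{2n+1})=\Bigl(\frac{Z_2}{Z_4},\frac{Z_3}{Z_4}\Bigr)\Big|_{\xi=\xi_0+2n\eta},\qquad
Z=\frac{v_0(t)}{P'(\lambda_0)}+\sum_{j=1}^3\frac{\ha_j(\xi)}{\ha_j(\theta)}\,\frac{v_j(t)}{P'(\lambda_j)},
\label{gen}
\end{equation}
with $\xi_0$ constant. Moreover
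\begin{equation}
\frac{\partial u_n}{\partial\xi_0}=D_n(u_{n+1}-u_{n-1}).
\label{mkdv}
\end{equation}
\end{theorem}

When the two lines coincide, the time dependence becomes elliptic and the formula shortens.

\begin{theorem}\label{thBi}
Let $\alpha_1,\alpha_2,\alpha_3$ be distinct, with $\kappa_j=4+\eps\alpha_j\ne0$. Put
\[
W=2+\tfrac12\eps(\alpha_1+\alpha_2+\alpha_3),\qquad \Delta_j=(\alpha_j-\alpha_l)(\alpha_j-\alpha_m),
\]
and define $e_j$ and $\eta$ by (\ref{ej}) and (\ref{eta}), so that $\ha_j(\eta)=W-\eps\alpha_j$. Let $\delta$ (nonconstant), $g_j$ and $\varphi$ satisfy
\begin{equation}
g_j^2=\alpha_j-4\delta^2,\qquad \dot\delta=\tfrac12g_1g_2g_3,\qquad \dot g_j=-2\delta g_lg_m,\qquad \dot\varphi=W-4\eps\delta^2 .
\label{time}
\end{equation}
Then $\delta_0=\delta_1=\delta$ and $Q_n=Q(\xi_0+n\eta)$, where
\begin{equation}
Q(\xi)=-\frac\eps2\;\frac{\sum_j\sqrt{\kappa_j}\,\ha_j(\xi)\,g_lg_m/\Delta_j}{\sum_j\sqrt{\kappa_j}\,\ha_j(\xi)\,g_j/\Delta_j},
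\label{bi}
\end{equation}
solve (\ref{Ric}), (\ref{Map}) and (\ref{mkdv}). The quartic is $P=(\lambda+2)\prod_j(\lambda-2-\eps\alpha_j)$. Conversely, every solution of Theorem \ref{thRed} in which $\delta_0=\delta_1$ is nonconstant and $P$ has simple roots is of this form.
\end{theorem}

Formula (\ref{bi}) solves the AL equation whenever $Q_n,\delta,\varphi$ are real. Sections \ref{secDef} and \ref{secFoc} give parameter ranges where this holds, and Appendix A writes $u_n$, phase included, as a single expression.

For $0<\alpha_1<\alpha_2<\alpha_3$, the solution of (\ref{time}) is
\begin{equation}
\left\{
\begin{aligned}
&g_1=\frac{\sqrt{\alpha_1}\cn(st,k_1)}{L},\quad g_2=\frac{\sqrt{\alpha_2}\dn(st,k_1)}{L},\quad g_3=\frac{\sqrt{\alpha_3}}{L},\\
&\delta=\frac{\sqrt{\nu\alpha_3}\,\sn(st,k_1)}{2L},\qquad L=\sqrt{1+\nu\sn^2(st,k_1)},\\
&\varphi=(W-\eps\alpha_3)t+\eps\alpha_3\int_0^t\frac{dt}{L^2},\\
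&s^2=\alpha_2(\alpha_3-\alpha_1),\quad k_1^2=\frac{\alpha_1(\alpha_3-\alpha_2)}{s^2},\quad \nu=\frac{\alpha_1}{\alpha_3-\alpha_1}.
\end{aligned}\right.
\label{timeJ}
\end{equation}
The phase contains an elliptic integral of the third kind. In both regimes we use the abbreviations
\[
\begin{gathered}
\beta_1=(\alpha_3-\alpha_2)\sqrt{\kappa_1},\quad \beta_2=(\alpha_3-\alpha_1)\sqrt{\kappa_2},\quad \beta_3=(\alpha_2-\alpha_1)\sqrt{\kappa_3},\\
r^2=\kappa_2(\alpha_3-\alpha_1).
\end{gathered}
\]

\textit{A second doubly periodic family}.
Suppose that $P$ is even, with simple roots and $P(\pm2)\ne0$. In the variable $\lambda^2$, the differential $d\lambda/Y$ is elliptic. The first equation (\ref{Abel}) then confines the motion to a translate of an elliptic curve in the Jacobian. Hence $\gamma_++\gamma_-$ and $\gamma_+\gamma_-$ are elliptic functions of $t$. The $\delta_n$ and $v_i$ are obtained from them and their derivatives by square roots, so the bounded solutions (\ref{gen}) are periodic in time up to a constant phase factor.

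The three parameters are the two coefficients of $P$ and the constant value of the first Abel sum. The two lines are distinct, since $\delta_0\equiv\delta_1$ would force $P(-2)=0$. Propositions \ref{prDef} and \ref{prFoc} below show that such solutions exist in both regimes: take $P=(\lambda^2-B_1)(\lambda^2-B_2)$ with $0<B_1<B_2<4$ for $\eps=-1$, and with $B_1<0$, $B_2>4$ for $\eps=1$.

\section{Discrete defocusing NLS}
\label{secDef}

For $\eps=-1$ and any $0<\alpha_1<\alpha_2<\alpha_3<4$, equation (\ref{AL}) has the solution
\begin{equation}
\left\{
\begin{aligned}
&u_n=\left[\frac12\,\frac{\beta_1g_2g_3\cn(X_n,k)+\beta_2g_1g_3\dn(X_n,k)+\beta_3g_1g_2}{\beta_1g_1\cn(X_n,k)+\beta_2g_2\dn(X_n,k)+\beta_3g_3}+i\delta\right]e^{i\varphi},\\
&X_n=X_0+n\vartheta,\qquad k^2=\frac{\kappa_1(\alpha_3-\alpha_2)}{r^2},\qquad \cn(\vartheta,k)=\frac{W+\alpha_1}{W+\alpha_3}.
\end{aligned}\right.
\label{dark}
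\end{equation}
Here $X_0$ is real, $0<\vartheta<2\mathbf K(k)$, and $g_j,\delta,\varphi$ are given by (\ref{timeJ}).

This is Theorem \ref{thBi} with $(\ha_1,\ha_2,\ha_3)=r(\cs,\ds,\ns)(r\xi)$ and $\vartheta=r\eta$. The constant $\xi_0$ is $X_0/r$ plus the period of $\wp$ which reverses the signs of $\ha_1$ and $\ha_3$.

The solution is regular. Indeed
\[
\begin{aligned}
(\alpha_3-\alpha_1)g_2^2&=(\alpha_3-\alpha_2)g_1^2+(\alpha_2-\alpha_1)g_3^2,\\
(\alpha_3-\alpha_1)\kappa_2\dn^2&=(\alpha_3-\alpha_2)\kappa_1\cn^2+(\alpha_2-\alpha_1)\kappa_3 .
\end{aligned}
\]
Therefore $\beta_2g_2\dn\ge\beta_1|g_1\cn|$, and the denominator is at least $\beta_3g_3>0$.

It also satisfies $|u_n|<1$. The polynomials in (\ref{fact}) are nonzero, because the curve $F=0$ is smooth, and their roots are finite. Hence $D_n$ never vanishes. The parameter domain is connected, and $u_n\to0$ when the $\alpha_j$ are scaled to zero, so $D_n>0$.

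\textit{The dark solution of \cite{CCX}}.
At a fixed time, that solution lies on the line through $a_0\sqrt{k_1}\cn/\dn$ and $ia_0\sqrt{k_1}\sn$, up to a common phase. Here $a_0,s,k_1$ are the constants of \cite{CCX}, with $h=1$ and $k_1'=\sqrt{1-k_1^2}$. The distance of this line to the origin gives $4\delta^2=s\,(1-\dn(2st,k_1))$. Comparison with (\ref{time}) yields
\[
(\alpha_1,\alpha_2,\alpha_3)=\bigl(s(1-k_1'),\ s(1+k_1'),\ 2s\bigr).
\]
It thus lies on the surface $\alpha_3=\alpha_1+\alpha_2$ of our parameter domain.

\textit{The continuum limit}.
Put $\alpha_j=h^2\tilde\alpha_j$ and $x=nh$, and let $h\to0$. Then
\[
\kappa_j\to4,\qquad n\vartheta\to\sqrt{\tilde\alpha_3-\tilde\alpha_1}\;x,\qquad k^2\to\frac{\tilde\alpha_3-\tilde\alpha_2}{\tilde\alpha_3-\tilde\alpha_1},
\]
while (\ref{timeJ}) keeps its form in the original time. The field $A_n$ tends to the solution of \cite{AA93}, with all three parameters free.

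\textit{The long wave limit}.
Let $\alpha_2\to\alpha_1$ with $X_0-2\mathbf K(k)$ fixed, and count $X_n$ from $2\mathbf K(k)$. The sums in (\ref{bi}) are second divided differences in $\alpha$. Their confluent limit gives, with $s^2=\alpha_1(\alpha_3-\alpha_1)$,
\begin{equation}
u_n=\frac{\sqrt{\alpha_1\alpha_3}\,R_n+\eps(\alpha_3-2\alpha_1)\cosh st+2is\sinh st}{2\bigl(\sqrt{\alpha_3}\cosh st-\eps\sqrt{\alpha_1}\,R_n\bigr)}\;e^{i(2+\eps\alpha_3/2)t},
\label{long}
\end{equation}
where $R_n=\cosh X_n/\cosh(\vartheta/2)$ and $\cosh^2(\vartheta/2)=\kappa_1/\kappa_3$. This is the symmetric collision of two dark solitons of arbitrary depth. The limit in \cite{CCX} is the case $\alpha_3=2\alpha_1$.

\textit{Two distinct lines}.
The four-parameter family is regular on an open set of parameters.

\begin{proposition}\label{prDef}
Let $\eps=-1$. Suppose that at $t=0$ we have $\rho_0,\rho_1>0$, and that $P$ has four simple roots in $(\gamma_-,\gamma_+)$. Then the curve $F=0$ has a real oval, each point of which generates a solution defined for all $t$ with $|u_n|<1$. In particular, every monic quartic with four simple roots in $(-2,2)$ occurs.
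\end{proposition}

\begin{proof}
Order the roots increasingly, and choose $\lambda'\in(\lambda_0,\lambda_1)$ and $\lambda''\in(\lambda_2,\lambda_3)$. By (\ref{square}), $F>0$ on the hyperbolas $2xy=a(\lambda')$ and $2xy=a(\lambda'')$. Consider
\[
\Omega=\{F<0,\ a(\lambda')<2xy<a(\lambda'')\}.
\]
This set is bounded by (\ref{square}), and $F=0$ on its boundary. It is nonempty, by (\ref{crit}) applied at the minimum of $\mu$ on $[\lambda_1,\lambda_2]$.

On a vertical line which meets $\Omega$, the quadratic $F(x,\cdot)$ is negative on a bounded interval and vanishes at its ends. Its leading coefficient is therefore positive, and both roots lie on $\partial\Omega$. The same holds in the limit for every vertical line which meets $\partial\Omega$, because the roots stay bounded and the smooth curve contains no line. Horizontal lines are treated alike. The orbit of a point of $\partial\Omega$ thus stays on $\partial\Omega$, with $D_n>0$.

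By Theorem \ref{thRed}(b), $|u_n|<1$ persists. This bounds $Q_n$ and $\delta_n$, then $w$ and $K$ by (\ref{WC}), then $\dot p_n$ by (\ref{Sys}). The solution is therefore global. For the last assertion, take $\delta_0=\delta_1=0$ at $t=0$.
\end{proof}

\section{Discrete focusing NLS}
\label{secFoc}

For $\eps=1$ and any $0<\alpha_1<\alpha_2<\alpha_3$, equation (\ref{AL}) has the solution
\begin{equation}
\left\{
\begin{aligned}
&u_n=\left[\frac12\,\frac{\beta_1g_2g_3-\beta_2g_1g_3\dn(X_n,k)+\beta_3g_1g_2\cn(X_n,k)}{\beta_2g_2\dn(X_n,k)-\beta_1g_1-\beta_3g_3\cn(X_n,k)}+i\delta\right]e^{i\varphi},\\
&X_n=X_0+n\vartheta,\qquad k^2=\frac{\kappa_3(\alpha_2-\alpha_1)}{r^2},\qquad \cn(\vartheta,k)=\frac{W-\alpha_3}{W-\alpha_1},
\end{aligned}\right.
\label{bright}
\end{equation}
again with $X_0$ real, $0<\vartheta<2\mathbf K(k)$ and (\ref{timeJ}). This is Theorem \ref{thBi} with $(\ha_1,\ha_2,\ha_3)=r(\ns,\ds,\cs)(r\xi)$ and $\xi_0=X_0/r$. In this regime, regularity holds for the whole four-parameter family.

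\begin{proposition}\label{prFoc}
Let $\eps=1$. The curve $F=0$ has real points if $P<0$ on $[\gamma_-,\gamma_+]$, and only if $P\le0$ there. Each real point generates a solution which is defined and bounded for all $n$ and $t$. In particular, every monic quartic which is negative on $[-2,2]$ occurs.
\end{proposition}

\begin{proof}
If $P(\lambda)>0$ at an interior point, (\ref{square}) gives $F>0$ everywhere. If $P<0$ on the closed interval, then $\mu$ is negative and tends to $-\infty$ at both ends. By (\ref{crit}) at its maximum, $F$ takes a negative value. Since $F\to+\infty$ at infinity, it has zeros.

By (\ref{gam}), $P(\gamma_\pm)\le0$, so $\gamma_\pm$ and $\delta_n$ are bounded. Then $w,K$ are bounded by (\ref{WC}), and $p_n$ by (\ref{gam}). The solution of (\ref{Sys}) is therefore global.

The coefficients of $x^2$ and $y^2$ in $F$ are $y^2+\rho_1$ and $x^2+\rho_0$. The curve thus has no real point at infinity, and its real part is bounded uniformly in $t$. The flow (\ref{lin}) keeps the pairs $(Q_{2n},Q_{2n+1})$ on it.
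\end{proof}

\textit{The three real forms}.
For one line, $[\gamma_-,\gamma_+]=[-2,\,2+4\delta^2]$. With simple roots and nonconstant $\delta$, the condition $P\le0$ leaves exactly three possibilities, up to numbering:
\begin{enumerate}
\item[(i)] $0<\alpha_1<\alpha_2<\alpha_3$, which is (\ref{bright});
\item[(ii)] $\alpha_1>0$, and $\alpha_3=\bar\alpha_2$ is not real;
\item[(iii)] $\alpha_1<\alpha_2<-4$, and $\alpha_3>0$.
\end{enumerate}
The last two are realized by (\ref{bi}) with $\xi_0$ real and $\delta(0)=0$.

In case (ii), the relations $\ha_1\in\mathbb R$, $\ha_3=\bar\ha_2$ hold at $\xi_0$ and at $\eta$, hence at $\xi_0+n\eta$. Choose $g_3=\bar g_2$ and conjugate values for $\sqrt{\kappa_2},\sqrt{\kappa_3}$. Both sums in (\ref{bi}) are then real.

In case (iii), all $\ha_j$ are real at these points, while $\sqrt{\kappa_1},\sqrt{\kappa_2},g_1,g_2$ are imaginary. Both sums are again real. This form has no continuum limit.

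\textit{The bright solution of \cite{CCX}}.
The same computation as in Section \ref{secDef}, with the constants of \cite{CCX}, gives $4\delta^2=sk_1(1-\cn(2st,k_1))$. Hence $\alpha_1=2sk_1$ and $\alpha_{2,3}=s(k_1\pm ik_1')$. This is the part $\alpha_1=\alpha_2+\alpha_3$ of case (ii).

\textit{The continuum limit}.
Under the scaling of Section \ref{secDef}, cases (i) and (ii) tend to the two three-parameter families of \cite{AEK}. In (\ref{bright}), $k^2\to(\tilde\alpha_2-\tilde\alpha_1)/(\tilde\alpha_3-\tilde\alpha_1)$.

\textit{The long wave limit}.
For $\alpha_2\to\alpha_1$, (\ref{bright}) becomes (\ref{long}) with $\eps=1$, $R_n=\cos X_n/\cos(\vartheta/2)$ and $\cos^2(\vartheta/2)=\kappa_1/\kappa_3$. This is the two-parameter discrete Akhmediev breather \cite{AA11}. The breather of \cite{CCX} is the case $\alpha_3=2\alpha_1$.

\section{Discrete Hirota equation}
\label{secHir}

Let $u_n(t;\xi_0)$ be any of the regular solutions given by Theorems \ref{thGen} and \ref{thBi}. The flow (\ref{mkdv}) is real, so a real shift of $\xi_0$ moves the initial point along the same real oval. For real constants $C_1,C_2$, put
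\[
\psi_n(t)=u_n(C_1t;\ \xi_0-C_2t).
\]
Equations (\ref{AL}) and (\ref{mkdv}) show that $\psi_n$ solves the discrete Hirota equation
\begin{equation}
i\dot\psi_n+(1+\eps|\psi_n|^2)\bigl[C_1(\psi_{n+1}+\psi_{n-1})+iC_2(\psi_{n+1}-\psi_{n-1})\bigr]=0 .
\label{Hir}
\end{equation}
In (\ref{dark}) and (\ref{bright}), one replaces $t$ by $C_1t$ and $X_n$ by $X_0+n\vartheta-rC_2t$.

The choice $C_1=\cos q$, $C_2=\sin q$ makes $e^{iqn}\psi_n$ a solution of (\ref{AL}), by the known gauge equivalence of the two equations (see \cite{OY}). The AL model therefore has moving bi-elliptic waves with the four parameters $\alpha_1,\alpha_2,\alpha_3,q$. The moving two-line waves have five parameters, $q$ and the coefficients of $P$.

\section{Conclusion}

The first order solutions of the AL model are governed by one conserved quartic $P$. The site number moves on an elliptic curve determined by the roots of $P$, and time moves on the Jacobian of $Y^2=4(4-\lambda^2)P(\lambda)$. When $P(-2)=0$, we obtain the full lattice counterpart of the three-parameter solution of \cite{AEK}, in which the solutions of \cite{CCX} have codimension one. The remaining parameter separates the two sublattices, and it has no analogue in the continuous assumption (\ref{AEK}).

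The classification does not cover the spatial periods $4$ and $6$, nor defocusing solutions with $|u_n|=1$ at some site. Quartics with multiple roots are covered by Theorem \ref{thRed}, but we have not listed all their degenerate closed forms. The stability of the new waves and their persistence in nonintegrable lattices remain to be studied.

\section*{Appendix A. Results in complex, symmetric notation}

The arguments below are algebraic and hold for complex data. The period lattice of $\wp$ is denoted $\Lambda$.

\textit{Proof of Theorem \ref{thGen}}.
By (\ref{cov}), $v_i(t)=S(t)v_i(0)$, hence $Z(\xi,t)=S(t)Z(\xi,0)$. It therefore suffices to establish the formula at $t=0$.

The $v_i$ are mutually orthogonal for $\cG$, and
\[
\cM(\lambda)v_i=(\lambda-\lambda_i)\cG v_i,\qquad
P'(\lambda_i)=\tr(\cG\adj\cM(\lambda_i))=-2\eps v_i^T\cG v_i .
\]
For $Z=\sum_i\chi_iv_i/P'(\lambda_i)$, this gives
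\[
Z^T\cM(\lambda)Z=-\frac\eps2\sum_{i=0}^3\frac{(\lambda-\lambda_i)\chi_i^2}{P'(\lambda_i)} .
\]
The curve $F=0$ is the set where this vanishes for all $\lambda$, that is, where $\chi_i^2$ is an affine function of $\lambda_i$. It is smooth, since the $\lambda_i$ are distinct. The values $\chi_0=1$, $\chi_j=\ha_j(\xi)/\ha_j(\theta)$ satisfy
\[
\chi_i^2=1+(\lambda_i-\lambda_0)\,\frac{\wp(\xi)-\wp(\theta)}{\kappa_1\kappa_2\kappa_3}.
\]
By Appendix B, $\xi\mapsto(x,y)=(Z_2/Z_4,Z_3/Z_4)$ is then an isomorphism of $\mathbb C/2\Lambda$ onto the curve. The field $(F_y,-F_x)$ is holomorphic and nonvanishing on a smooth biquadratic, so
\begin{equation}
(x',y')=c\,(F_y,-F_x),\qquad c\ne0\text{ constant}.
\label{field}
\end{equation}

At $\xi=\pm\theta$ we have $\chi_j=\pm1$ and $\chi_j'=-\kappa_j$, hence $Z'=\pm\cG\cM(\lambda_0)Z$. For the quadratic form $\Phi=\frac12Z^T\cM Z$,
\[
\cG\cM Z=(\Phi_4,-\Phi_3,-\Phi_2,\Phi_1)^T,
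\]
where subscripts denote partial derivatives. At $Z=(xy,x,y,1)^T$ we also have $F_x=\Phi_2+y\Phi_1$ and $F_y=\Phi_3+x\Phi_1$. It follows that
\[
(x',y')=\mp(F_y,F_x)\qquad\text{at }\xi=\pm\theta .
\]
(If one of these points is at infinity, first apply unimodular M\"obius maps to $x$ and $y$; the computation is covariant.)

Comparison with (\ref{field}) gives $c=\pm1$. Reversing the sign of $v_0$ amounts to $\xi\to-\xi$, so we may take $c=1$. The comparison then gives $x'(\theta)=0$ and $y'(-\theta)=0$. Both $x$ and $y$ have degree two on $\mathbb C/2\Lambda$, so
\[
x(2\theta-\xi)=x(\xi),\qquad y(-2\theta-\xi)=y(\xi).
\]

By (\ref{fact}), one passes from $(Q_{2n},Q_{2n+1})$ to $(Q_{2n+2},Q_{2n+3})$ by the involution which fixes $y$, followed by the one which fixes $x$. Their product is $\xi\mapsto\xi+4\theta$, which proves (\ref{gen}). Finally, (\ref{field}) with $c=1$ and (\ref{fact}) give (\ref{mkdv}). \qed

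\medskip
\textit{Proof of Theorem \ref{thBi}}.
Put $\Sigma=g_1^2+g_2^2+g_3^2$ and $\rho=1+\eps\delta^2$. Then
\[
w=W-4\eps\delta^2=2\rho+\tfrac12\eps\Sigma,\qquad f_0=f_1=\tfrac12\eps\delta\Sigma .
\]
Introduce the quadratics
\[
q_j(x)=g_jx^2+\eps g_lg_mx+\tfrac14g_j(\Sigma-2g_j^2).
\]
Since $\Delta_j=(g_j^2-g_l^2)(g_j^2-g_m^2)$, the sum $\sum_jg_j^{2N}/\Delta_j$ equals $0,0,1,\Sigma$ for $N=0,1,2,3$, and $\sum_jg_l^2g_m^2/\Delta_j=1$. Comparing coefficients with these values gives
\begin{gather}
\sum_j\frac{q_j(x)q_j(y)}{\Delta_j}=-\frac12(x-y)^2,
\label{id1}\\
\sum_j\frac{(\eps\alpha_j-W)\,q_j(x)q_j(y)}{\Delta_j}=\eps x^2y^2+\rho(x^2+y^2)-wxy-\dot\delta\,(x+y)-K=F .
\label{id2}
\end{gather}
In (\ref{id2}) we used $\eps\alpha_j-W=\eps g_j^2-w$, and the constant term defines $K$. From (\ref{time}), again coefficient by coefficient,
\begin{equation}
\partial_tq_j+(f_0-2\eps\delta x^2)\,\partial_xq_j+4\eps\delta x\,q_j=0 .
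\label{id3}
\end{equation}

By (\ref{id1}), $x\mapsto(q_1:q_2:q_3)$ maps the projective line isomorphically onto the conic $\sum q_j^2/\Delta_j=0$. The coefficients of $y^2$ and $y$ in (\ref{id1}) give the inverse map,
\[
x=-\frac\eps2\,\frac{\sum_j q_jg_lg_m/\Delta_j}{\sum_j q_jg_j/\Delta_j}.
\]
By (\ref{ej}),
\begin{equation}
\frac{\kappa_j}{\Delta_j}=\frac{\kappa_1\kappa_2\kappa_3}{(e_j-e_l)(e_j-e_m)},
\label{weights}
\end{equation}
so the point $(\sqrt{\kappa_j}\,\ha_j(\xi))_j$ lies on this conic. Thus (\ref{bi}) says that $q_j(Q(\xi))$ is proportional to $\sqrt{\kappa_j}\,\ha_j(\xi)$.

By (\ref{id3}), the ratios $q_1:q_2:q_3$ are constant exactly along the solutions of the Riccati equation. This proves (\ref{Ric}).

By (\ref{id2}) and (\ref{weights}), $F(Q(\xi),Q(\xi'))$ is proportional to
\[
\sum_j\frac{\ha_j(\eta)\,\ha_j(\xi)\,\ha_j(\xi')}{(e_j-e_l)(e_j-e_m)},
\]
which vanishes for $\xi'=\xi\pm\eta$ by (\ref{add}). The values $Q(\xi\pm\eta)$ are distinct for generic $\xi$, so they are the two roots of $F(Q(\xi),\cdot)$. This proves (\ref{Map}). In addition, (\ref{id2}) and (\ref{id3}) make the left side of (\ref{key}) vanish, so (\ref{Sys}) holds.

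For any solution of (\ref{Sys}) with $\delta_0=\delta_1=\delta$, formula (\ref{P}) factorizes:
\[
P=(\lambda+2)P_3,\qquad P_3=(a^2+4\eps K)(\lambda-2-4\eps\delta^2)-4\eps\dot\delta^2 .
\]
Hence $P_3(2+4\eps\delta^2)=-4\eps\dot\delta^2$. For the solution just constructed, this identifies the roots of $P_3$ as $2+\eps\alpha_j$.

Conversely, given such a solution of (\ref{Sys}), call the roots $2+\eps\alpha_j$. The last relation and the sum of the roots yield (\ref{time}). Since (\ref{Sys}) determines $K$ from $\delta$ and $w$, the curve is (\ref{id2}). The function $Q$ is even and takes every value, so every point of the curve is $(Q(\xi),Q(\xi+\eta))$ for some $\xi$.

It remains to prove (\ref{mkdv}). The map $\xi\mapsto(Q(\xi),Q(\xi+\eta))$ and the map of Theorem \ref{thGen}, taken with $\lambda_0=-2$, are two isomorphisms of $\mathbb C/2\Lambda$ onto the curve. For generic $\alpha_j$ they differ by $\xi\to\pm\xi+\text{const}$. In both, a shift of two sites is $\xi\to\xi+2\eta$, so generically the sign is $+$. Thus (\ref{mkdv}) holds generically, and then always by continuity. \qed

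\medskip
\textit{A single expression for the bi-elliptic solution}.
Assume $\alpha_1\alpha_2\alpha_3\neq0$. Let $\hat\wp,\hat\zeta,\hat\sigma,\Ha_j$ be the Weierstrass and Halphen functions of $t$ with roots $E_j=\alpha_l\alpha_m+E_*$, where $E_*=-\frac13\sum_j\alpha_l\alpha_m$. Define $t_0$ by
\[
\hat\wp(t_0)=E_*,\qquad \hat\wp'(t_0)=-2i\eps\alpha_1\alpha_2\alpha_3,
\]
and put $N^2=\hat\wp(t)-E_*=\Ha_j^2+\alpha_l\alpha_m$, with $N\sim1/t$. Then
\[
g_j=\frac{\sqrt{\alpha_j}\,\Ha_j}{N},\qquad 2\delta=\frac{\sqrt{\alpha_1}\sqrt{\alpha_2}\sqrt{\alpha_3}}{N}
\]
solve (\ref{time}). By the addition formula of $\hat\zeta$,
\[
\frac{d}{dt}\log\frac{e^{i\varphi}}N=iW-\frac12\,\frac{\hat\wp'(t)-\hat\wp'(t_0)}{\hat\wp(t)-\hat\wp(t_0)}=iW+\hat\zeta(t)+\hat\zeta(t_0)-\hat\zeta(t+t_0).
\]
With $\xi_n=\xi_0+n\eta$, both regimes and all real forms are therefore given by
\begin{multline}
u_n=\frac{\hat\sigma(t)\hat\sigma(t_0)}{2\hat\sigma(t+t_0)}\,e^{(iW+\hat\zeta(t_0))t}\\
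\times\left[i\sqrt{\alpha_1}\sqrt{\alpha_2}\sqrt{\alpha_3}
-\eps\,\frac{\sum_j\sqrt{\kappa_j}\sqrt{\alpha_l}\sqrt{\alpha_m}\;\ha_j(\xi_n)\Ha_l(t)\Ha_m(t)/\Delta_j}{\sum_j\sqrt{\kappa_j}\sqrt{\alpha_j}\;\ha_j(\xi_n)\Ha_j(t)/\Delta_j}\right].
\end{multline}
This is a lattice counterpart of the formula of \cite{Conte}.

\section*{Appendix B. The functions of Halphen}

The following facts are classical \cite{Halphen,Lawden}; see also \cite[Appendix B]{CCX}. The functions $\ha_j$ are odd, behave as $1/\xi$ at the origin, and satisfy
\[
\ha_j^2+e_j=\wp,\qquad \ha_j'=-\ha_l\ha_m .
\]
A shift by an element of $\Lambda\setminus2\Lambda$ reverses the signs of two of them. The map $\xi\mapsto(1:\ha_1:\ha_2:\ha_3)$ is an isomorphism of $\mathbb C/2\Lambda$ onto the projective curve $\ha_1^2+e_1=\ha_2^2+e_2=\ha_3^2+e_3$. The duplication formula is
\begin{equation}
\ha_j(2\xi)=\frac{\ha_j^2\ha_l^2+\ha_j^2\ha_m^2-\ha_l^2\ha_m^2}{2\ha_1\ha_2\ha_3}(\xi).
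\label{dup}
\end{equation}
With $r^2=e_1-e_3$ and $k^2=(e_2-e_3)/r^2$, one has $(\ha_1,\ha_2,\ha_3)(\xi)=r(\cs,\ds,\ns)(r\xi,k)$. The addition theorem in the form
\[
\dn u\,\dn v\,\dn(u\pm v)-k^2\cn u\,\cn v\,\cn(u\pm v)=1-k^2
\]
becomes, after division by $\sn u\,\sn v\,\sn(u\pm v)$,
\begin{equation}
\sum_j\frac{\ha_j(\xi)\,\ha_j(\eta)\,\ha_j(\xi\pm\eta)}{(e_j-e_l)(e_j-e_m)}=0 .
\label{add}
\end{equation}

\end{document}
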